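\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb R}
\newcommand{\ml}{\mathcal L}
\newcommand{\md}{\mathcal D}
\newcommand{\mg}{\mathcal G}
\newcommand{\mi}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\bj}{\mathbf j}
\newcommand{\dt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\begin{document}
\title[Blowup at the resonant masses]{Multi-point blowup at the resonant masses of a chemotaxis model with split population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system
\[
\partial_t u=\dv(\nabla u-u\nabla w)+\theta v-u,\qquad \partial_t v=u-\theta v,\qquad \partial_t w=D\Delta w-\alpha w+v
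\]
in a smooth bounded planar domain, with no-flux boundary conditions. Solutions are known to be bounded when the mass $M$ of $u+v$ is below $M_c=4\pi(1+\theta)D$, and unbounded solutions are known to exist when $M>M_c$ is not an integer multiple of $M_c$. We treat the remaining masses $kM_c$. Given any $k\ge1$ boundary points of positive curvature $\kappa$, we construct a solution which concentrates the mass $M_c$ at each of them and grows like $t^2$. The aggregates keep exchanging mass, and their $k$ growth rates solve a nonlinear system which couples the curvatures to the conductances of a singular elliptic problem. For $M=M_c$ we describe every solution: it converges to a steady state, or it collapses to one boundary point $x_*$ with $\|u(t)\|_\infty/t^2\to18\theta^3D\kappa(x_*)^2$. In particular, in every domain, all solutions of mass $M$ are bounded if and only if $M<M_c$.
\end{abstract}
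\maketitle

\section{Introduction}

Let $\Omega\subset\RR^2$ be a bounded domain with smooth boundary and let $D,\alpha,\theta>0$. We study the large time behavior of
\begin{equation}\label{sys}
\begin{aligned}
\partial_t u&=\dv(\nabla u-u\nabla w)+\theta v-u,\\
\partial_t v&=u-\theta v,\\
\partial_t w&=D\Delta w-\alpha w+v
\end{aligned}
\end{equation}
in $(0,\infty)\times\Omega$, with $\partial_nu=\partial_nw=0$ on $\partial\Omega$. Individuals switch between a moving state, of density $u$, and a resting state, of density $v$, in which they secrete the attractant $w$. The mass $M=\int_\Omega(u+v)$ is conserved. Let $\mi_M$ be the set of nonnegative data in $W^1_3(\Omega;\RR^3)$ of mass $M$.

Lauren\c cot and Stinner \cite[Theorems 1.1--1.3]{LS} proved that such data generate a unique global solution, and they identified the threshold
\[
M_c=4\pi(1+\theta)D .
\]
All solutions are bounded if $M<M_c$, and some are unbounded if $M>M_c$ and $M\notin M_c\mathbb N$. Their proof of unboundedness is by contradiction. It does not say where or how fast a solution grows, and it leaves out the \emph{resonant masses} $kM_c$, $k\ge1$, including the threshold itself.

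More is known for related models without the term $\theta v-u$ in the first equation. Infinite-time blowup was found there by Tao and Winkler \cite{TW} for radial solutions and by Lauren\c cot \cite{La} in general domains. Dirac concentration of radial solutions is proved in \cite{ML,So}. The closest work is that of Li and Li \cite{LL}, where the equation for $w$ is elliptic. They obtain unbounded solutions for every strictly supercritical mass, again by contradiction. At the critical mass they prove boundedness on the round sphere, and they give a rotationally symmetric solution, on a sphere with a special metric, which grows at least linearly. For direct signal production, grow-up at the critical mass is studied in \cite{BC,DDDMW} in the plane and in \cite{CS} under Neumann conditions. We are not aware of a construction of blowup at several points, or of an exact growth rate, for \eqref{sys} or for these indirect models.

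Let $\kappa$ be the curvature of $\partial\Omega$, positive where $\Omega$ is convex, and put
\[
Q_{\lambda,\xi}(x)=\frac{8\lambda^2}{(\lambda^2+|x-\xi|^2)^2}.
\]
We say that a solution \emph{concentrates along} $(\lambda_j(t),\xi_j(t))\in(0,\infty)\times\partial\Omega$, $1\le j\le k$, if $\lambda=\max_j\lambda_j\to0$ and, with $Q=\sum_jQ_{\lambda_j,\xi_j}$,
\begin{equation}\label{conc}
\|u-\theta DQ\|_1+\|v-DQ\|_1+\lambda^2\|u-\theta DQ\|_\infty\longrightarrow0\qquad(t\to\infty).
\end{equation}
Let $G$ be the Neumann Green function of $-\Delta+\alpha/D$. For distinct $x_1,\dots,x_k\in\partial\Omega$, set
\[
V=4\pi\sum_iG(\cdot,x_i),\qquad \omega_i=\lim_{x\to x_i}|x-x_i|^4e^{V(x)} .
\]
Let $\phi_j\in C(\bar\Omega)$ solve $\dv(e^V\nabla\phi_j)=0$ and $\partial_n\phi_j=0$ away from these points, with $\phi_j(x_i)=\delta_{ij}$ (see Lemma~\ref{lem:phi}). The \emph{conductance matrix} is
\[
\Lambda_{ij}=\frac{2\theta}{\pi(1+\theta)}\int_\Omega e^V\nabla\phi_i\cdot\nabla\phi_j .
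\]
Our first result gives blowup at every resonant mass, without any symmetry.

\begin{theorem}\label{thm1}
Let $k\ge1$ and let $x_1,\dots,x_k\in\partial\Omega$ be distinct points with $\kappa(x_j)>0$. The system
\begin{equation}\label{alg}
\kappa(x_j)\,b_j+\sum_{i=1}^k\Lambda_{ij}\frac{b_i^2}{\omega_i}=\frac2{3\theta},\qquad1\le j\le k,
\end{equation}
has a unique solution $b\in(0,\infty)^k$. There are smooth positive data in $\mi_{kM_c}$ whose solution concentrates along parameters with
\[
\xi_j(t)\to x_j,\qquad t\lambda_j(t)\to b_j .
\]
In particular $u+v\rightharpoonup M_c\sum_j\delta_{x_j}$ and $\|u(t)\|_\infty/t^2\to8\theta D/\min_jb_j^2$.
\end{theorem}

For $k=1$ one has $\Lambda=0$ and $b_1=2/(3\theta\kappa(x_1))$. In this case we describe all solutions.

\begin{theorem}\label{thm2}
Every solution with data in $\mi_{M_c}$ satisfies one of the following.
\begin{enumerate}
\item[(a)] It is bounded and converges in $L_1\times L_1\times H^1$ to a steady state.
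\item[(b)] It concentrates along one pair $(\lambda(t),\xi(t))$, the point $\xi(t)$ converges to some $x_*$ in the closure of $\{\kappa>0\}$, and
\[
\lim_{t\to\infty}\frac1{t\lambda(t)}=\frac{3\theta}2\kappa(x_*),\qquad\lim_{t\to\infty}\frac{\|u(t)\|_\infty}{t^2}=18\theta^3D\kappa(x_*)^2 .
\]
\end{enumerate}
The data for which \textup{(b)} holds with $\kappa(x_*)>0$ form a nonempty open subset of $\mi_{M_c}$.
\end{theorem}

Every bounded domain has a boundary arc of positive curvature. Theorem~\ref{thm1} and \cite[Theorems 1.2 and 1.3]{LS} therefore give the final form of the threshold.

\begin{corollary}
All solutions with data in $\mi_M$ are bounded if and only if $M<M_c$.
\end{corollary}

We do not classify the solutions of mass $kM_c$ for $k\ge2$.

The mechanism is as follows. If the $j$-th aggregate has width $\lambda_j$ and mass $(1+n_j)M_c$, then, up to errors estimated below,
\[
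\dt\log\frac1{\lambda_j}=\frac{3\theta}2\big(\kappa(\xi_j)\lambda_j+n_j\big),\qquad\frac{\mathrm dn_j}{\mathrm dt}=-\sum_i\Lambda_{ij}\frac{\lambda_i^2}{\omega_i}.
\]
Curvature drives the collapse, while mass leaks between the aggregates through the region where $u$ is small. Both effects have the same order when $\lambda_j$ and $n_j$ are of size $1/t$, and this gives \eqref{alg}.

Section~\ref{s2} recalls the Liapunov functional of \cite{LS} and proves a scale invariant sup-norm bound. In Section~\ref{s3} we derive the law for $\lambda_j$. The main point is that its error is quadratic in quantities controlled by the dissipation, which follows from a weighted Poincar\'e inequality in $L_1$. Section~\ref{s4} gives the law for $n_j$ and proves Theorem~\ref{thm1}. Theorem~\ref{thm2} is proved in Section~\ref{s5}.

Several ideas come from elsewhere. Boundary bubbles for the stationary problem were constructed in \cite{dPW}, and the role of curvature near resonance appears in \cite{AHW,HBA}. Modulation combined with a topological argument is a standard way to build multi-solitons \cite{CMM}. Computing transfer rates with capacitary potentials is classical in metastability \cite{BdH}. The \L ojasiewicz--Simon inequality was applied to chemotaxis in \cite{FLP}.

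\section{The Liapunov functional and a sup-norm bound}\label{s2}

From now on $M=kM_c$, and $u,v$ stand for $u/D,v/D$. Put $a=\alpha/D$, $\tau=1/D$, and let $A=-\Delta+a$ with Neumann conditions. With $f=u/\theta$, $z=\partial_tw$ and $\bj=\nabla f-f\nabla w$, the system reads
\begin{equation}\label{norm}
\partial_t(u+v)=\theta\dv\bj,\qquad\partial_tv=\theta(f-v),\qquad\tau z+Aw=v,\qquad\int_\Omega(u+v)=4\pi k(1+\theta).
\end{equation}
For $t>0$, $u$ and $v$ are positive and $u,w\in W^2_3$ \cite[Theorem 1.1]{LS}. Since $\tau\partial_tz+Az=\theta(f-v)$, we also have $z\in C(H^1)\cap C^1(L_2)$ for $t>0$. The system is semilinear, and solutions depend continuously on the data on bounded time intervals.

We write $\|\cdot\|_p$ for Lebesgue norms, $\langle\varphi,\psi\rangle=\int(\nabla\varphi\cdot\nabla\psi+a\varphi\psi)$, $\|\varphi\|^2=\langle\varphi,\varphi\rangle$, and $\|\cdot\|_*$ for the dual norm. We use freely the standard smoothing estimates of the Neumann heat semigroup, the logarithmic bound on $G$, and the bounds $|\nabla_xG|\le C|x-x'|^{-1}$ and $|\nabla_x\nabla_{x'}G|\le C|x-x'|^{-2}$.

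For densities $g,g'$ let
\[
H(g|g')=\int\Big(g\log\frac g{g'}-g+g'\Big),\qquad d(g,g')=\big\|\sqrt g-\sqrt{g'}\big\|_2 .
\]
Then $d^2\le H$, and the inequalities of Young and Cauchy--Schwarz give
\begin{align}
\int g\varphi&\le H(g|g')+\int g'(e^\varphi-1),\label{young}\\
\int|g-g'|\,|\varphi|&\le d(g,g')\Big(2\int(g+g')\varphi^2\Big)^{1/2}.\label{cs}
\end{align}

We divide $\Omega$ into $k$ connected Lipschitz domains. If $k=1$, let $\Omega_1=\Omega$. Otherwise fix a small $r_0$, let $\Omega_j=\Omega\cap B(x_j,r_0)$ for $j\ge2$, and let $\Omega_1$ be the rest. Define
\[
\mu_w=\frac{4\pi e^w}{\int_{\Omega_j}e^w}\ \text{ on }\Omega_j,\qquad J(w)=\frac12\|w\|^2-4\pi\sum_j\log\int_{\Omega_j}e^w ,
\]
so that $J'(w)=Aw-\mu_w$. The mass defects are
\[
m_j^f=\frac1{4\pi}\int_{\Omega_j}f-1,\qquad m_j^v=\frac1{4\pi}\int_{\Omega_j}v-1,\qquad n_j=\frac{\theta m_j^f+m_j^v}{1+\theta},
\]
and $m=\max_j(|m_j^f|+|m_j^v|)$. By \eqref{norm},
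\begin{equation}\label{masses}
\sum_jn_j=0,\qquad m_j^f=n_j+\frac1{\theta(1+\theta)}\dt m_j^v,\qquad m\le C\max_j|n_j|+Cd(f,v).
\end{equation}

The Liapunov functional of \cite[Lemma 2.1]{LS} is, up to constants,
\[
\int\big(u\log u+v\log(\theta v)-(u+v)w\big)+\frac{1+\theta}2\|w\|^2+\frac\tau2\|z\|_2^2 .
\]
Inserting the definition of $\mu_w$ and dropping a constant, we write it as
\begin{equation}\label{L}
\ml=(1+\theta)J(w)+\theta H(f|\mu_w)+H(v|\mu_w)+\frac\tau2\|z\|_2^2-\Sigma,
\end{equation}
where $\Sigma=4\pi(1+\theta)\sum_jn_j\log\int_{\Omega_j}e^w$. It satisfies $\mathrm d\ml/\mathrm dt=-\md$, with
\[
\md=\theta\int\frac{|\bj|^2}f+\theta\int(f-v)\log\frac fv+\|z\|^2+(1+\theta)\tau\|z\|_2^2 .
\]
In particular $d(f,v)^2\le H(v|f)\le\md/\theta$.

\begin{lemma}\label{lem:sup}
Let $\Theta\ge1$ be a function on $[t_0,T)$ with $\int_{t_0}^T(\dot\Theta/\Theta)^2\le K$ and $\int u\log_+(u/\Theta)\le K$. If
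\[
\|u\|_\infty+\|v\|_\infty+\|\nabla w\|_\infty^2\le K\Theta
\]
at time $t_0$, then this holds on $[t_0,T)$ with $C(K)$ in place of $K$. Moreover $[u(t)]_{C^{1/2}}\le C(K)\Theta(t)^{5/4}$ for $t\ge t_0+1$.
\end{lemma}

\begin{proof}
Fix $T'<T$ and let $S=1+\sup_{[t_0,T']}\|u\|_\infty/\Theta$. Since $\Theta(s)\le e^{\sqrt{K(t-s)}}\Theta(t)$ for $s\le t$, the equation for $v$ gives $\|v\|_\infty\le CS\Theta$. Duhamel's formula for $w$ and the bound
\[
\|\nabla e^{-sA}\varphi\|_\infty\le Ce^{-as}\min\{s^{-1/2}\|\varphi\|_\infty,\,s^{-3/2}\|\varphi\|_1\}
\]
then give $\|\nabla w\|_\infty^2\le CS\Theta$.

Let $\delta\in(0,1)$, $R>2$ and $s=\delta/(S\Theta(t))$. The part of $u$ where $u>R\Theta$ has mass at most $K/\log R$. If $t-s\ge t_0$, Duhamel's formula for $u$ on $[t-s,t]$ yields
\[
\|u(t)\|_\infty\le CR\Theta+\frac C{s\log R}+C\sqrt s\,(S\Theta)^{3/2}+CsS\Theta .
\]
If $t-s<t_0$, we start at $t_0$ and replace the first two terms by $C\Theta$. Hence
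\[
S\le CR+C\Big(\sqrt\delta+\frac1{\delta\log R}\Big)S .
\]
Choosing $\delta$ small and then $R$ large bounds $S$. The H\"older bound follows from Duhamel's formula on an interval of length $1/\Theta(t)$.
\end{proof}

\section{Solutions close to a sum of bubbles}\label{s3}

\subsection{Bubbles}
Let $\Gamma$ be the component of $\partial\Omega$ containing $\xi$, and let $\Omega_\Gamma\supset\Omega$ be the simply connected region of the Riemann sphere bounded by $\Gamma$. Fix a conformal map $\Phi$ from $\Omega_\Gamma$ onto the unit disk. It is smooth on $\bar\Omega$, with $\Phi'\ne0$. Then
\[
y=y_1+iy_2=\frac{2i}{|\Phi'(\xi)|}\,\frac{\Phi(\xi)-\Phi}{\Phi(\xi)+\Phi}
\]
maps $\Omega_\Gamma$ onto the upper half-plane, with $y(\xi)=0$ and $|y'(\xi)|=1$. For small $\lambda>0$ define the smooth functions
\[
U_{\lambda,\xi}=\frac{8\lambda^2|y'|^2}{(\lambda^2+|y|^2)^2},\qquad Z^0=\frac{\lambda^2-|y|^2}{\lambda^2+|y|^2},\qquad Z^1=\frac{2\lambda y_1}{\lambda^2+|y|^2}.
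\]
With the metric $U_{\lambda,\xi}|\mathrm dx|^2$, the region $\Omega_\Gamma$ is a round hemisphere of area $4\pi$. Its first Neumann eigenvalues are $0,1,1,3$. The eigenfunctions for the eigenvalue $1$ are $Z^0$ and $Z^1$; they are orthogonal and have mean square $1/3$. Since $\Gamma$ is a geodesic,
\begin{equation}\label{liou}
\begin{aligned}
-\Delta\log U_{\lambda,\xi}&=U_{\lambda,\xi},&-\Delta Z^i&=U_{\lambda,\xi}Z^i&&\text{in }\Omega,\\
\partial_n\log U_{\lambda,\xi}&=-2\kappa,&\partial_nZ^i&=0&&\text{on }\Gamma .
\end{aligned}
\end{equation}
Near $\partial\Omega\setminus\Gamma$ the derivatives of $\log U_{\lambda,\xi}$ are $O(1)$ and those of $Z^i$ are $O(\lambda)$.

A \emph{configuration} is a family $(\lambda_j,\xi_j)_{j\le k}$ with $\lambda:=\max_j\lambda_j\le\lambda_0$. If $k\ge2$ we also require $|\xi_j-x_j|\le r_0/4$ and a fixed bound on the ratios $\lambda_i/\lambda_j$. The numbers $\lambda_0$ and $\eta_0$ (used below) are small, and all constants are uniform over configurations. Put
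\begin{gather*}
U_j=U_{\lambda_j,\xi_j},\qquad U=\sum_jU_j,\qquad W=A^{-1}U,\qquad P_j^i=A^{-1}(U_jZ_j^i),\\
\rho=\min_j(\lambda_j^2+|x-\xi_j|^2)^{1/2},\qquad\ell=\log(1/\lambda),\qquad\sigma=\lambda\sqrt\ell .
\end{gather*}
Directly from the formulas,
\[
U\asymp\lambda^2\rho^{-4},\qquad\int_{\Omega_j}U=4\pi+O(\lambda^2),\qquad\int U\rho^2\le C\sigma^2,
\]
and $U-U_j=O(\lambda^2)$ on $\Omega_j$.

By \eqref{liou}, the function $A^{-1}U_j-\log U_j$ has bounded Neumann data, and its Laplacian $aA^{-1}U_j$ is bounded in $L_4$. So its gradient is bounded. Consequently $h_j:=W-\log U_j$ and $h:=W-\log U$ have bounded gradients on $\Omega_j$. Since $\int W$ is bounded,
\begin{equation}\label{W}
W=-4\log\rho+O(1),\qquad|\nabla W|\le C/\rho,\qquad\|W\|^2=16\pi k\ell+O(1).
\end{equation}
Similarly, $1+Z_j^0$ and $Z_j^1$ are $O(\lambda)$ in $L_{3/2}$, so \eqref{liou} and elliptic regularity give
\begin{equation}\label{P}
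\begin{gathered}
\|P_j^0-1-Z_j^0\|_\infty+\|P_j^1-Z_j^1\|_\infty+\|P_j^0\|_2\le C\lambda,\\
\langle P_j^i,P_{j'}^{i'}\rangle=\frac{4\pi}3\delta_{ii'}\delta_{jj'}+O(\lambda).
\end{gathered}
\end{equation}

\subsection{Weighted inequalities}
For $\varphi\in H^1(\Omega)$, let $\hat\varphi$ be obtained by subtracting, on each $\Omega_j$, the mean of $\varphi$ for the measure $U\mathrm dx$.

\begin{lemma}\label{lem:lin}
\textup{(i)} $\int U\exp(c\hat\varphi^2/\|\varphi\|^2)\le C$ and $\|\varphi-\hat\varphi\|_\infty\le C\sqrt\ell\,\|\varphi\|$.

\textup{(ii)} If $\langle\varphi,P_j^i\rangle=0$ for all $i,j$, then $\int U\hat\varphi^2\le\frac12\|\varphi\|^2$.

\textup{(iii)} If $w\in C^1(\bar\Omega)$, $\|w-W\|\le\eta_0$ and $\int_{\Omega_j}F=0$, then
\[
\|F\|_{L_1(\Omega_j)}+\|\rho F\|_{L_2(\Omega_j)}\le C\int_{\Omega_j}\rho\,|\nabla F-F\nabla w| .
\]
\end{lemma}

\begin{proof}
(i) Extend $\varphi|_{\Omega_j}$ to $\Omega_\Gamma$, multiplying its Dirichlet integral by at most a constant. The Dirichlet integral is conformally invariant, so the first bound is Trudinger's inequality on the hemisphere. The second follows from $|\int U_j\varphi|\le\|A^{-1}U_j\|\,\|\varphi\|$.

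(ii) Take a sequence with $\lambda\to0$ and $\|\varphi\|=1$. Along a subsequence, the extensions of $\hat\varphi|_{\Omega_j}$ converge on the hemisphere, weakly in $H^1$ and strongly in $L_2$. The part of the hemisphere outside $\Omega_j$ shrinks to a point. So the limit is orthogonal to $1,Z^0,Z^1$, and its Dirichlet integral is at most $\liminf\int_{\Omega_j}|\nabla\varphi|^2$. Summing over $j$ gives $\limsup\int U\hat\varphi^2\le1/3$.

(iii) Let $r_n=2^n\lambda$. Put $B_n=\Omega\cap B(\xi_j,r_n)$ until $r_n$ reaches a fixed small size, and take $\Omega_j$ as the last set. Let $g=Fe^{-W}$, let $g_n$ be its mean on $B_n$, and let $I_n=\int_{B_n}|\nabla g|$. The Sobolev--Poincar\'e inequality $\|g-g_n\|_{L_2(B_n)}\le CI_n$ holds uniformly. Hence $\|g-g_0\|_{L_2(B_n)}\le Cr_n\sum_{i\le n}I_i/r_i$. As $e^W\asymp\rho^{-4}$, the function $F_0=F-g_0e^W$ satisfies, on $\Omega_j$,
\[
\|F_0\|_1+\|\rho F_0\|_2\le C\sum_nr_n^{-3}\|g-g_0\|_{L_2(B_n)}\le C\sum_ir_i^{-3}I_i\le C\int\rho\,|\nabla F-F\nabla W| .
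\]
We may replace $F_0$ by $F$, because $|g_0|\,\|e^W\|_1\le\|F_0\|_1$ and $\|\rho e^W\|_2\le C\|e^W\|_1$. Finally, the term $\int\rho|F|\,|\nabla(w-W)|\le\eta_0\|\rho F\|_2$ is absorbed.
\end{proof}

\begin{lemma}\label{lem:nl}
Let $w=W+\eps$ and $\mu=\mu_w$.

\textup{(i)} For any $\eps\in H^1$ and any $g\ge0$ of bounded mass,
\[
H(g|U)\le C\big(1+H(g|\mu)+\|\eps\|^2\big),\qquad\int g\hat\varphi^2\le C\big(1+H(g|U)\big)\|\varphi\|^2 .
\]

\textup{(ii)} If $\|\eps\|\le\eta_0$, then $\|(\mu-U)/\sqrt U\|_2+\|\mu-U\|_*\le C(\|\eps\|+\sigma)$, and
\begin{equation}\label{logZ}
\log\int_{\Omega_j}e^w=2\ell+O\big(1+\sqrt\ell\,\|\eps\|\big).
\end{equation}

\textup{(iii)} If moreover $\langle\eps,P_j^i\rangle=0$ for all $i,j$, then $\int(Aw-\mu)\eps\ge\frac14\|\eps\|^2-C\sigma\|\eps\|$, and
\[
c\|\eps\|^2-C\sigma^2\le J(w)-J(W)\le C(\|\eps\|^2+\sigma^2).
\]
\end{lemma}

\begin{proof}
On $\Omega_j$ we have $\mu=4\pi Ue^{\hat h+\hat\eps}/\int_{\Omega_j}Ue^{\hat h+\hat\eps}$, and $\hat h$ is bounded. By Jensen's inequality,
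\begin{equation}\label{jensen}
\mu\le CUe^{\hat\eps}.
\end{equation}
The second bound in (i) follows from \eqref{young} and Lemma~\ref{lem:lin}(i). Together with \eqref{jensen} it gives
\[
H(g|U)\le H(g|\mu)+C+C\big(1+H(g|U)\big)^{1/2}\|\eps\|,
\]
and the first bound follows.

Since $\nabla h$ is bounded, $\|\hat h\|_{L_2(U)}\le C\sigma$ and $\|\hat h\|_{L_4(U)}\le C\sqrt\lambda$. Also
\[
|e^{\hat h+\hat\eps}-1-\hat\eps|\le C|\hat h|+C(|\hat h\hat\eps|+\hat\eps^2)e^{|\hat\eps|}.
\]
Lemma~\ref{lem:lin}(i) therefore yields
\[
\|\mu/U-1-\hat\eps\|_{L_2(U)}\le C\sigma+C(\sqrt\lambda+\|\eps\|)\|\eps\| .
\]
Moreover $\int(\mu-U)(\varphi-\hat\varphi)=O(\lambda^2\sqrt\ell\,\|\varphi\|)$. These estimates prove the first claim of (ii), and \eqref{logZ} follows from $e^W\asymp U/\lambda^2$ and Lemma~\ref{lem:lin}(i).

With Lemma~\ref{lem:lin}(ii), the same estimates give the lower bound on $\int(Aw-\mu)\eps=\|\eps\|^2-\int(\mu-U)\eps$. The bounds on $J$ follow by integrating $J'$ along the segment from $W$ to $w$.
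\end{proof}

\subsection{Evolution of the parameters}
When $\xi_j$ moves at unit speed, $y$ varies along a field $\pm1+c_1y+c_2y^2$ with bounded real coefficients. So, along any path of configurations,
\[
\partial_tU_j=U_j(\beta_j^0Z_j^0+\beta_j^1Z_j^1),\qquad\beta_j^0=-2\dot\lambda_j/\lambda_j+O(|\dot\xi_j|),\qquad|\beta_j^1|\asymp|\dot\xi_j|/\lambda .
\]
The function $\partial_t(U_jZ_j^i)$ is bounded by $C|\beta|U_j$ and has integral zero over $\Omega_\Gamma$. Lemma~\ref{lem:lin}(i) thus gives $\|\partial_tP_j^i\|\le C|\beta|$.

By \eqref{P} and the implicit function theorem, any $w$ at a small distance $\eta$ from some $W$ has a locally unique \emph{decomposition}
\begin{equation}\label{dec}
w=W+\eps,\qquad\langle\eps,P_j^i\rangle=0\quad\text{for all }i,j,
\end{equation}
with new parameters. Here $\|\eps\|\le C\eta$, and $\log\lambda_j$ and $\xi_j/\lambda$ have changed by $O(\eta)$. The decomposition depends smoothly on $w$. It can be continued along a solution as long as $\|\eps\|<\eta_0$ and the parameters form a configuration. Differentiating the orthogonality conditions in time gives
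\begin{equation}\label{beta}
\tfrac{4\pi}3\beta_j^i=\langle z,P_j^i\rangle+O\big((\lambda+\|\eps\|)|\beta|\big),
\end{equation}
and hence
\begin{equation}\label{slow}
|\dot\lambda_j|/\lambda+|\dot\xi_j|/\lambda+\|\partial_tW\|+\|\partial_t\eps\|\le C\|z\|\le C\md^{1/2}.
\end{equation}
Write $\mu=\mu_w$ and define
\[
N=\|\eps\|^2+H(f|\mu)+H(v|\mu)+\|z\|_2^2,\qquad E^2=\md+(\lambda^2+m^2)\ell .
\]

\begin{proposition}\label{prop:law}
Assume \eqref{dec} with $\|\eps\|\le\eta_0$ and $N\le K$. Then, with constants depending on $K$,
\begin{gather}
\|\eps\|+d(f,\mu)+d(v,\mu)+d(f,U)+\|\rho(f-U)\|_2\le CE,\qquad\int(f+v)\rho^2\le CE^2,\label{static}\\
\dt\Big(\log\frac1{\lambda_j}+\frac{3\tau}{8\pi}\int zP_j^0\Big)=\frac{3\theta}2\Big(\kappa(\xi_j)\lambda_j-a\lambda_j^2\ell^2+m_j^f\Big)+O(E^2),\label{law}
\end{gather}
and $\int zP_j^0=O(\lambda)$.
\end{proposition}

\begin{proof}
\emph{Step 1: proof of \eqref{static}.} Apply Lemma~\ref{lem:lin}(iii) to $F=(g-\bar g)\mu$, where $\bar g$ is the $\mu$-mean of $g$ on $\Omega_j$. This gives $\int|g-\bar g|\mu\le C\int|\nabla g|\mu$ on $\Omega_j$. By Cheeger's inequality, $\int(g-\bar g)^2\mu\le C\int|\nabla g|^2\mu$.

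Take $g=(f/\mu)^{1/2}$, for which $4|\nabla g|^2\mu=|\bj|^2/f$. The squared distance $d(f,(1+m_j^f)\mu)^2$ on $\Omega_j$ is at most twice $\int(g-\bar g)^2\mu$. Hence $d(f,\mu)\le CE$, and then $d(v,\mu)\le CE$.

By Lemma~\ref{lem:nl}(i), $\int(v+\mu)\hat\eps^2\le C\|\eps\|^2$. So \eqref{cs} and Lemma~\ref{lem:lin}(i) give
\[
\int(Aw-\mu)\eps=\int(v-\mu)\hat\eps+\int(v-\mu)(\eps-\hat\eps)-\tau\int z\eps\le CE\|\eps\| .
\]
Lemma~\ref{lem:nl}(iii) yields $\|\eps\|\le CE$. Lemma~\ref{lem:nl}(ii) and the bound $\rho^2U\le C$ then give $d(\mu,U)+\|\rho(\mu-U)\|_2\le CE$. Next, Lemma~\ref{lem:lin}(iii) with $F=f-(1+m_j^f)\mu$ bounds $\|\rho F\|_{L_2(\Omega_j)}$ by $C\int|\bj|\le CE$. Finally $f\le2U+2(\sqrt f-\sqrt U)^2$, and likewise for $v$. This proves \eqref{static}.

\emph{Step 2: a virial identity.} Let $X=\chi\,y/y'$, viewed as a vector field, where $y$ is the coordinate at $\xi_j$ and $\chi$ is a cutoff equal to $1$ near $\xi_j$, with small fixed support. Then $X$ is tangent to $\partial\Omega$ and $|X|\le C\rho$. In the coordinate $y$ it generates dilations where $\chi=1$. Hence, on $\Omega_j$,
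\[
\dv X+X\cdot\nabla\log U_j=2Z_j^0+O(\rho^2),
\]
and the error vanishes near $\xi_j$. Put $\psi=h_j-h_j(\xi_j)+\eps$. Integrating by parts,
\[
\int\bj\cdot X=-\int_{\Omega_j}f\big(2Z_j^0+O(\rho^2)+X\cdot\nabla\psi\big).
\]
By \eqref{static}, the left side and $\int f\rho^2$ are $O(E^2)$. Replacing $f$ by $U_j$ in the last term costs at most
\[
C\int|f-U|\rho+C\|\rho(f-U)\|_2\|\eps\|+C\lambda^2\le CE^2,
\]
by \eqref{cs}. Also $\int U_jX\cdot\nabla\psi=-2\int_{\Omega_j}U_jZ_j^0\psi+O(\lambda^2)$, and $\int_\Omega U_jZ_j^0\eps=0$. Therefore
\[
\int_{\Omega_j}fZ_j^0=\int_{\Omega_j}U_jZ_j^0\,\big(h_j-h_j(\xi_j)\big)+O(E^2).
\]

Near $\xi_j$ we have $\Delta h_j=aW+O(\lambda^2)$ and $\partial_nh_j=2\kappa$, by \eqref{liou}. Further, $U_jZ_j^0=-\Delta(1+Z_j^0)$ and $1+Z_j^0=2\lambda_j^2/(\lambda_j^2+|y|^2)$. Green's formula on a fixed small half-disk $B=\{|y|<r_1\}$ shows that the last integral equals
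\[
2\int_{\Gamma\cap\partial B}\kappa\,(1+Z_j^0)-a\int_B(1+Z_j^0)W+O(\lambda^2).
\]
The first integral is $2\pi\kappa(\xi_j)\lambda_j+O(\sigma^2)$. By \eqref{W}, the second is
\[
-2\pi\lambda_j^2\int_{\lambda_j^2}^1\frac{\log s}s\,\mathrm ds+O(\sigma^2)=4\pi\lambda_j^2\ell^2+O(\sigma^2).
\]
Thus
\begin{equation}\label{vir}
\int_{\Omega_j}fZ_j^0=4\pi\big(\kappa(\xi_j)\lambda_j-a\lambda_j^2\ell^2\big)+O(E^2).
\end{equation}

\emph{Step 3: proof of \eqref{law}.} Since $v=\tau z+Aw$, \eqref{dec} and \eqref{P} give $\int vP_j^0=\int UP_j^0+O(\lambda E)$. Using \eqref{P} again and $\|f-U\|_1\le CE$,
\[
\int(f-v)P_j^0=\int_{\Omega_j}(f-U)(1+Z_j^0)+O(E^2)=4\pi m_j^f+\int_{\Omega_j}fZ_j^0+O(E^2).
\]
From $\tau\partial_tz+Az=\theta(f-v)$ and $\|\partial_tP_j^0\|\le C\|z\|$ we get
\[
\langle z,P_j^0\rangle=\theta\int(f-v)P_j^0-\tau\dt\int zP_j^0+O(\md).
\]
By \eqref{beta} and \eqref{slow}, the left side is $\frac{8\pi}3\dt\log(1/\lambda_j)+O(E^2)$. Inserting \eqref{vir} gives \eqref{law}. The last claim follows from \eqref{P}.
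\end{proof}

\begin{lemma}\label{lem:energy}
Under the same assumptions, $\mg:=\ml-(1+\theta)J(W)$ satisfies
\begin{equation}\label{G}
cN-C\sigma^2\le\mg+\Sigma\le CN+C\sigma^2,\qquad\dt\mg\le-\frac12\md+C\sigma^2 .
\end{equation}
If also $\|u\|_\infty+\|v\|_\infty\le K\lambda^{-2}$, then $N\le C\ell E^2$.
\end{lemma}

\begin{proof}
The first claim is \eqref{L} combined with Lemma~\ref{lem:nl}(iii). The second follows from $|\dt J(W)|\le\|U-\mu_W\|_*\|\partial_tW\|\le C\sigma\md^{1/2}$.

Since $w\ge0$, \eqref{logZ} gives $\mu\ge c\lambda^3$. Moreover $s\log s-s+1\le C\log(2+s)(\sqrt s-1)^2$ for $s\ge0$. Hence
\begin{equation}\label{lsi}
H(g|\mu)\le C\ell\,d(g,\mu)^2\qquad\text{if }0\le g\le C\lambda^{-2},
\end{equation}
and the last claim follows from \eqref{static}.
\end{proof}

\begin{lemma}\label{lem:conc}
If \eqref{dec} holds on $[t_0,\infty)$, $N+\lambda\to0$, and Lemma~\ref{lem:sup} applies with some $\Theta\asymp\lambda^{-2}$, then the solution concentrates along $(\lambda_j,\xi_j)$.
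\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nl}(ii), $\|f-U\|_1+\|v-U\|_1\to0$. Interpolating with $[f-U]_{C^{1/2}}\le C\lambda^{-5/2}$ gives $\lambda^2\|f-U\|_\infty\to0$. Finally $|U-Q|\le C\rho Q$, so $U$ may be replaced by $Q$.
\end{proof}

\section{Blowup at prescribed points}\label{s4}

In this section $x_1,\dots,x_k$ are as in Theorem~\ref{thm1}, and $r(x)=\min_i|x-x_i|$.

\subsection{The conductance matrix}

\begin{lemma}\label{lem:phi}
The functions $\phi_j$ exist and are unique, and on $\Omega_i$
\begin{equation}\label{phi}
|\phi_j-\delta_{ij}|+r|\nabla\phi_j|\le Cr^4 .
\end{equation}
For Lipschitz $\psi$ vanishing at $x_1,\dots,x_k$ we have $\int e^V\nabla\psi\cdot\nabla\phi_j=0$. The matrix $\Lambda$ is symmetric and positive semidefinite, its rows sum to zero, and $\Lambda_{ij}\le0$ for $i\ne j$. System \eqref{alg} has a unique positive solution.
\end{lemma}

\begin{proof}
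Use the coordinate $y$ at $x_i$. Letting $\lambda\to0$ in the bound on $\nabla h_i$ shows that $V+4\log|y|$ is Lipschitz near $x_i$. So $\Delta_y+\nabla_yV\cdot\nabla_y$ maps $|y|^4$ to $O(|y|^3)$ and $|y|^5$ to $5|y|^3+O(|y|^4)$. For large $K$, the function $|y|^4-K|y|^5$ is therefore a positive supersolution near $x_i$, and it satisfies the Neumann condition.

Solve the problem outside small half-disks around the points, with Dirichlet values $\delta_{ij}$, and let the radii tend to zero. The barrier gives $|\phi_j-\delta_{ij}|\le Cr^4$. Rescaled elliptic estimates give the gradient bound. Uniqueness, $\phi_j\ge0$ and $\sum_j\phi_j=1$ follow from the maximum principle.

Since $e^V|\nabla\phi_j|\le C/r$, integration by parts proves the identity for $\psi$. For $i\ne j$ take $\psi=\min(\phi_i,\phi_j)$. Comparing the energies of $\phi_i-\phi_j$ and $|\phi_i-\phi_j|=\phi_i+\phi_j-2\psi$ gives $\int e^V\nabla\phi_i\cdot\nabla\phi_j=-\int e^V|\nabla\psi|^2\le0$.

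With $\gamma_j=b_j^2/\omega_j$, \eqref{alg} is the Euler--Lagrange system of the strictly convex, coercive function
\[
\frac23\sum_j\kappa(x_j)\sqrt{\omega_j}\,\gamma_j^{3/2}+\frac12\gamma\cdot\Lambda\gamma-\frac2{3\theta}\sum_j\gamma_j,\qquad\gamma\in[0,\infty)^k .
\]
Its $j$-th partial derivative is negative where $\gamma_j=0$, so the minimizer is positive.
\end{proof}

\subsection{The trapped regime}
We start solutions at a large time $t_0$. Keep $\gamma_j=b_j^2/\omega_j$, put $\bar n=\Lambda\gamma$, and define
\[
\tilde n_j=\frac1{4\pi(1+\theta)}\int(u+v)\phi_j-1 .
\]
Let $Y=(\mathsf p,\mathsf q,\mathsf x)$, where
\[
\mathsf p_j=\log\frac{t\lambda_j}{b_j},\qquad\mathsf q_j=t\tilde n_j-\bar n_j,\qquad\mathsf x_j=\sqrt t\,(\xi_j-x_j),
\]
and $\xi_j-x_j$ denotes signed arclength. Thus $Y$ belongs to the space $\mathcal Y=\{\sum_j\mathsf q_j=0\}$.

A solution is \emph{trapped} on $[t_0,T]$ if it has a continuous decomposition \eqref{dec} there with $|Y|\le1$ and $N\le t^{-1/2}$. Then $\lambda\asymp1/t$ and $\ell\asymp\log t$. We only consider data with
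\begin{equation}\label{data}
N(t_0)\le1/t_0,\qquad\|u(t_0)\|_\infty+\|v(t_0)\|_\infty+\|\nabla w(t_0)\|_\infty^2\le Ct_0^2 .
\end{equation}
Constants below do not depend on $t_0$ or $T$.

\begin{lemma}\label{lem:trap}
For a trapped solution and $t\in[t_0,T]$,
\[
N(t)\le\frac Ct,\qquad|n_j-\tilde n_j|\le CE^2,\qquad\int_t^TE^2\le\frac{C\log^2t}t .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nl}(i), $H(f|U)\le C$. Since $U\le Ct^2$, Lemma~\ref{lem:sup} applies with $\Theta=t^2$, and Lemma~\ref{lem:energy} gives $N\le C\ell E^2$. By \eqref{phi} and $r\le\rho+t^{-1/2}$,
\begin{equation}\label{nn}
|n_j-\tilde n_j|\le C\int(f+v)\rho^4+Ct^{-2}\le CE^2 .
\end{equation}
We also have $|\tilde n_j|\le C/t$ and $|n_j|\le CN^{1/2}\le Ct^{-1/4}$. So \eqref{masses} yields $m^2\le C(t^{-2}+t^{-1/4}E^2+\md)$, and therefore
\begin{equation}\label{E}
E^2\le C\ell(\md+t^{-2}),\qquad N\le C\ell^2(\md+t^{-2}).
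\end{equation}

We next bound $\Sigma$. Since $\sqrt\ell\,\|\eps\|\le1$, \eqref{jensen} and Trudinger's inequality on $\Omega_j$ give $\int\mu\rho^4\le C\lambda^2$. Apply \eqref{young} with $\varphi=\ell\rho^4/\|\rho\|_\infty^4$, using $e^\varphi-1\le\varphi/\lambda$. We obtain $\int(f+v)\rho^4\le C(N/\ell+\lambda)$. By \eqref{logZ}, $\sum_jn_j=0$ and \eqref{nn},
\[
|\Sigma|\le C\max_j|n_j|\le C(N/\ell+1/t).
\]
For large $t_0$, \eqref{G} thus becomes $cN-C/t\le\mg\le CN+C/t$. With \eqref{E} we get
\[
\dt\mg\le-c\ell^{-2}(\mg-C/t).
\]
A large multiple of $1/t$ is a supersolution, so $\mg\le C/t$ and $N\le C/t$. Integrating the differential inequality in \eqref{G} gives $\int_t^T\md\le Ct^{-1}\log t$. The last claim follows from \eqref{E}, by summing over dyadic intervals.
\end{proof}

\begin{lemma}\label{lem:flux}
For a trapped solution,
\[
\frac{\mathrm d\tilde n_j}{\mathrm dt}=-\sum_i\Lambda_{ij}\frac{\lambda_i^2}{\omega_i}+O(t^{-1/8}E^2).
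\]
\end{lemma}

\begin{proof}
By \eqref{norm}, $\mathrm d\tilde n_j/\mathrm dt=-\frac\theta{4\pi(1+\theta)}\int\bj\cdot\nabla\phi_j$. Let $R=t^{-1/8}$. Take cutoffs $\zeta_i$ equal to $1$ on $B(x_i,R)$ and supported in $B(x_i,2R)$, with $|\nabla\zeta_i|\le C/R$. Put $\zeta=1-\sum_i\zeta_i$. We split
\[
\bj=(1-\zeta)\bj-\zeta f\nabla\eps-\zeta f\nabla(W-V)+\zeta(\nabla f-f\nabla V)
\]
and integrate each term against $\nabla\phi_j$. We use \eqref{phi}, \eqref{static}, $E\ge c/t$, and $r\asymp\rho$ on the support of $\zeta$.

The first term contributes at most
\[
CE\Big(\int_{r<2R}fr^6\Big)^{1/2}\le CE\,(R^2E+t^{-3/2})\le CRE^2 .
\]

For the second, the embedding $W_1^1\subset L_2$ and \eqref{W} give
\[
\|\rho^3f\|_2\le C\int\big(\rho^3|\bj|+\rho^2f+\rho^3f|\nabla\eps|\big)\le CE^2+C\|\eps\|\,\|\rho^3f\|_2 .
\]
Hence $\|\rho^3f\|_2\le CE^2$, and the contribution is at most $C\|\eps\|E^2\le CRE^2$.

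For the third, note that $\int|x-x_i|U_i\le Ct^{-1/2}$. The derivative bounds on $G$ then give $|\nabla(W-V)|\le Ct^{-1/2}r^{-2}$ for $r\ge R$. The contribution is at most $Ct^{-1/2}R^{-1}\int f\rho^2\le CRE^2$.

Since $\dv(e^V\nabla\phi_j)=0$, the last term contributes $\sum_i\int f\,\nabla\zeta_i\cdot\nabla\phi_j$. On the annulus $\mathcal A_i$ where $\nabla\zeta_i\ne0$ we have $|\nabla\zeta_i\cdot\nabla\phi_j|\le CR^2$. Moreover, by \eqref{cs} and the formula for $U$,
\[
\int_{\mathcal A_i}|f-U|\le\frac{CE^2}R,\qquad U=\frac{8\lambda_i^2}{\omega_i}\,e^V\big(1+O(R)\big)\ \text{ on }\mathcal A_i .
\]
So the last contribution is $\sum_i(8\lambda_i^2/\omega_i)\int e^V\nabla\zeta_i\cdot\nabla\phi_j+O(RE^2)$. By Lemma~\ref{lem:phi} we may replace $\zeta_i$ by $\phi_i$ in this integral.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
\emph{Step 1: the reduced system.} Let $s=\log t$. Define a vector field $F$ on $\mathcal Y$ by the components
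\[
-\frac{3\theta}2\Big(\kappa(x_j)b_j(e^{\mathsf p_j}-1)+\mathsf q_j\Big),\qquad\mathsf q_j-\sum_i\Lambda_{ij}\gamma_i(e^{2\mathsf p_i}-1),\qquad\frac{\mathsf x_j}2 .
\]
For a trapped solution and $s_1\le s_2\le s_1+1$ we claim that
\begin{equation}\label{ode}
\Big|Y(s_2)-Y(s_1)-\int_{s_1}^{s_2}F(Y)\,\mathrm ds\Big|\le Ce^{-s_1/9}.
\end{equation}
For $\mathsf p$, insert \eqref{masses} in \eqref{law} and use \eqref{alg}. The total derivatives contribute $O(\lambda+N^{1/2})$. Replacing $\kappa(\xi_j)$ by $\kappa(x_j)$ costs $O(t^{-1/2})$, and the other errors are covered by Lemma~\ref{lem:trap}. For $\mathsf q$, Lemmas~\ref{lem:trap} and~\ref{lem:flux} give an error $O(t^{-1/8}\log^2t)$. For $\mathsf x$, \eqref{slow} and Lemma~\ref{lem:trap} give $O(t^{-1/2}\log t)$.

The matrix $F'(0)$ is hyperbolic. Indeed, an eigenvector with eigenvalue $\mathrm i\varpi$, $\varpi\in\RR$, has $\mathsf x=0$, and eliminating $\mathsf q$ gives
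\[
(\mathrm i\varpi-1)\Big(\frac{2\mathrm i\varpi}{3\theta}+\kappa(x_j)b_j\Big)\mathsf p_j=2\sum_i\Lambda_{ij}\gamma_i\mathsf p_i .
\]
Multiply by $\gamma_j\bar{\mathsf p}_j$, sum, and take real parts. Since $\Lambda\ge0$,
\[
\sum_j\Big(\frac{2\varpi^2}{3\theta}+\kappa(x_j)b_j\Big)\gamma_j|\mathsf p_j|^2\le0 .
\]
So $\mathsf p=0$, and then $\mathsf q=0$. Split $\mathcal Y=\mathcal Y_+\oplus\mathcal Y_-$ into unstable and stable subspaces. Choose Euclidean norms $|\cdot|_\pm$ on them in which the linear flow expands, respectively contracts, at a rate at least $2\nu$, where $0<\nu<1/9$.

\emph{Step 2: the data.} Let $\mathcal B$ be the closed ball of radius $t_0^{-\nu}$ in $\mathcal Y_+$. Each $Y^0\in\mathcal B$ determines values $(\lambda_j^0,\tilde n_j^0,\xi_j^0)$ at time $t_0$. With $U_j^0=U_{\lambda_j^0,\xi_j^0}$, set
\[
v(t_0)=\sum_j(1+\tilde n_j^0)\frac{4\pi U_j^0}{\int U_j^0},\qquad u(t_0)=\theta v(t_0),\qquad w(t_0)=A^{-1}v(t_0).
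\]
These data are smooth and positive, they have the required mass, and $z(t_0)=0$. The function $w(t_0)$ is within $C\sigma$ of $A^{-1}\sum_jU_j^0$, so it has a decomposition with $\|\eps\|\le C\sigma$. Lemma~\ref{lem:nl}(ii) and \eqref{lsi} give $N(t_0)\le C\ell\sigma^2$, and \eqref{data} holds. By \eqref{phi}, $\tilde n_j(t_0)=\tilde n_j^0+O(t_0^{-2})$. Hence $Y=Y^0+O(t_0^{-1/2})$ at time $t_0$.

\emph{Step 3: the topological argument.} The error in \eqref{ode} is small only after integration, so we filter it. Define $\tilde Y$ by
\[
\frac{\mathrm d\tilde Y}{\mathrm ds}=F(Y)+Y-\tilde Y,\qquad\tilde Y(\log t_0)=Y^0 .
\]
Then $\mathrm d(Y-\tilde Y)=-(Y-\tilde Y)\,\mathrm ds+(\mathrm dY-F(Y)\,\mathrm ds)$. While the solution is trapped, \eqref{ode} and an integration by parts give $|Y-\tilde Y|\le Ct^{-1/9}$. Consequently
\begin{equation}\label{filt}
\frac{\mathrm d\tilde Y}{\mathrm ds}=F'(0)\tilde Y+O\big(|\tilde Y|^2+t^{-1/9}\big).
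\end{equation}
Take $t_0$ large. As long as $|\tilde Y_\pm|_\pm\le2t^{-\nu}$, the bound on $Y-\tilde Y$ and Lemma~\ref{lem:trap} strictly improve both trapping conditions. So the solution stays trapped, and $\tilde Y$ depends continuously on $Y^0$.

Consider the tube $\{t^\nu|\tilde Y_\pm|_\pm\le1\}$. By \eqref{filt}, $t^\nu|\tilde Y_-|_-$ has negative derivative when it equals $1$, and $t^\nu|\tilde Y_+|_+$ has positive derivative when it equals $1$. So a solution can leave the tube only through the face $t^\nu|\tilde Y_+|_+=1$, and it does so transversally. If all solutions left, the exit time would be continuous on $\mathcal B$ and equal to $t_0$ on $\partial\mathcal B$. The value of $(t/t_0)^\nu\tilde Y_+$ at the exit time would then define a retraction of $\mathcal B$ onto $\partial\mathcal B$, which is impossible.

Hence some solution stays in the tube forever. For it, $Y\to0$ and $N\to0$. Lemma~\ref{lem:conc} and a shift in time complete the proof.\qed

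\section{All solutions of critical mass}\label{s5}

Now $k=1$, so $\Sigma=0$ and $n_1=0$. By \eqref{masses}, $m\le C\md^{1/2}$, and $m$ decays like $e^{-(1+\theta)t}$. The Chang--Yang inequality \cite[Proposition 2.3]{CY},
\[
\log\int_\Omega e^\varphi\le\frac1{8\pi}\|\nabla\varphi\|_2^2+\frac{\|\varphi\|_1}{|\Omega|}+C,
\]
shows that $J$ is bounded below. Thus \eqref{L} gives, for $t\ge1$,
\begin{equation}\label{bounds}
H(f|\mu)+H(v|\mu)+\|z\|_2^2+\int_1^\infty\md\le C,\qquad\|w(t)\|\le C\sqrt t ,
\end{equation}
where $\mu=\mu_w$.

\begin{lemma}\label{lem:conv}
If $\liminf_{t\to\infty}\|w(t)\|<\infty$, then alternative \textup{(a)} of Theorem~\ref{thm2} holds.
\end{lemma}

\begin{proof}
We first show that, whenever $\|w(t)\|\le K$,
\begin{equation}\label{reg}
\ml-(1+\theta)J(w)+\|J'(w)\|_*^2\le C(K)\md .
\end{equation}
The left side is bounded, so we may assume $\md\le1$. By Trudinger's inequality, $\mu^{\pm1}$ is bounded in every $L_p$, $p<\infty$. So $g=(f/\mu)^{1/2}$ satisfies $\|\nabla g\|_{3/2}\le C\md^{1/2}$. Since $\int g^2\mu=4\pi+O(\md^{1/2})$, Sobolev's inequality gives $\|g-1\|_6\le C\md^{1/2}$. Hence $H(f|\mu)\le\int(f-\mu)^2/\mu\le C\md$.

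Inequality \eqref{young} with $\varphi=\log(f/\mu)$ gives
\[
H(v|\mu)\le2H(v|f)+\int\frac{(f-\mu)^2}\mu\le C\md .
\]
As $v$ and $\mu$ are bounded in $L\log L$, \eqref{cs} and Trudinger's inequality yield $\|v-\mu\|_*^2\le C\md$. Since $J'(w)=v-\mu-\tau z$, this proves \eqref{reg}.

By \eqref{bounds} and $\|z\|^2\le\md$, there are $t_n\to\infty$ with $\md(t_n)\to0$ and $w(t_n)$ bounded in $H^1$. The map $w\mapsto\mu_w$ is compact from $H^1$ to $L_2$. So a subsequence converges in $H^1$ to a critical point $w_*$ of $J$, and $\ml$ decreases to $\ml_*=(1+\theta)J(w_*)$.

The functional $J$ is real analytic on $H^1$, and its Hessian is a compact perturbation of the identity. The \L ojasiewicz--Simon inequality \cite{Ch} therefore provides $\vartheta\in(0,1/2]$ with $|J(w)-J(w_*)|^{1-\vartheta}\le C\|J'(w)\|_*$ near $w_*$. By \eqref{reg}, $(\ml-\ml_*)^{1-\vartheta}\le C\md^{1/2}$ there. Unless the solution becomes stationary, this gives
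\[
\|\partial_tw\|\le\md^{1/2}\le-C\dt(\ml-\ml_*)^\vartheta .
\]
For large $n$ the solution thus stays near $w_*$ after $t_n$, and $w\to w_*$ in $H^1$. By \eqref{L}, both entropies tend to zero, so $(u,v)\to(\theta\mu_{w_*},\mu_{w_*})$ in $L_1$. Boundedness follows from Lemma~\ref{lem:sup} with $\Theta=1$.
\end{proof}

\begin{lemma}\label{lem:entry}
Let $t_n\to\infty$, $\md(t_n)\to0$ and $\|w(t_n)\|\to\infty$. Along a subsequence there are $\lambda_n\to0$ and $\xi_n\in\partial\Omega$ such that $\|w(t_n)-A^{-1}U_{\lambda_n,\xi_n}\|\to0$.
\end{lemma}

\begin{proof}
We work at time $t_n$. Let $r_n^{-2}=\max\mu=\mu(x^n)$. If $\mu$ were bounded along a subsequence, then $v$ would be bounded in $L\log L\subset(H^1)'$, and $w=A^{-1}(v-\tau z)$ would be bounded in $H^1$. So $r_n\to0$.

We have $\|w\|_2\le C$ and $|\nabla w(x)|\le C\int(v+|z|)(x')\,|x-x'|^{-1}\mathrm dx'$. Let $B=\Omega\cap B(x^n,Rr_n)$ and let $w_B$ be the mean of $w$ on $B$. Bounding $w-w_B$ by the Riesz potential of $\nabla w$, we find for $x\in B$
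\[
|w(x)-w_B|\le C\int(v+|z|)(x')\Big(1+\log_+\frac{Rr_n}{|x-x'|}\Big)\mathrm dx'\le C(R).
\]
The last step uses \eqref{young}, \eqref{bounds} and $\mu\le r_n^{-2}$.

Thus the functions $\tilde w_n(x)=\log\big(r_n^2\mu(x^n+r_nx)\big)$ are nonpositive, and they are locally bounded in $L_\infty\cap W^1_{3/2}$. Along a subsequence their domains converge to a set $\Pi$, which is the plane or a half-plane. Moreover $\tilde w_n\to\tilde w$ locally in $L_1$, with $\int_\Pi e^{\tilde w}\le4\pi$.

Since $\int\mu|\nabla\sqrt{f/\mu}|^2\to0$, the rescaled ratio $f/\mu$ tends locally in $L_1$ to a constant $c_*\ge0$. Since $d(f,v)\to0$, the rescaled density $r_n^2v$ tends locally in $L_1$ to $c_*e^{\tilde w}$. The terms $aw$ and $\tau z$ are bounded in $L_2$ and disappear in the limit. Hence
\[
-\Delta\tilde w=c_*e^{\tilde w}\ \text{ in }\Pi,\qquad\partial_n\tilde w=0\ \text{ on }\partial\Pi,\qquad\int_\Pi c_*e^{\tilde w}\le4\pi .
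\]
In the half-plane case we reflect evenly. If $c_*=0$, then $\tilde w$ is harmonic and nonpositive, hence constant, which contradicts $\int e^{\tilde w}<\infty$. So $c_*>0$.

By the theorem of Chen and Li \cite{CL}, a solution of $-\Delta\psi=e^\psi$ in $\RR^2$ with $\int e^\psi<\infty$ has the form $\log Q_{\lambda,\xi}$, and its mass is $8\pi$. So $\Pi$ is a half-plane, the center lies on $\partial\Pi$, and the limit carries the full mass $4\pi$. Therefore $\|v-U\|_1\to0$ for a bubble $U=U_{\lambda_n,\xi_n}$ with $\lambda_n\asymp r_n$.

Put $\eps=w-A^{-1}U$, so that $A\eps=v-U-\tau z$. By \eqref{cs}, Lemma~\ref{lem:lin}(i) and Lemma~\ref{lem:nl}(i),
\[
\|\eps\|\le Cd(v,U)(1+\|\eps\|)+C(m+\lambda_n^2)\sqrt\ell+C\|z\|_2 .
\]
Here $m$ is exponentially small, and $\sqrt\ell\le C\sqrt{t_n}+\|\eps\|$ by \eqref{W} and \eqref{bounds}. Thus $\|\eps\|\le o(1)(1+\|\eps\|)$, and $\|\eps\|\to0$.
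\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Lemma~\ref{lem:conv} we may assume that $\|w(t)\|\to\infty$.

\emph{Step 1: concentration.} By Lemma~\ref{lem:entry}, there are arbitrarily large times $t_0$ at which $w$ has a decomposition with $\|\eps(t_0)\|$ arbitrarily small. As long as it persists, $N\le C$ by \eqref{bounds}. Also, by \eqref{W}, $\lambda$ is small and $\ell\le Ct$. By \eqref{slow},
\[
\|\eps(t)-\eps(t')\|^2\le C\int_{t_0}^\infty\md\qquad\text{for }|t-t'|\le1 .
\]
Every unit interval contains a time at which $\md\le\int_{t_0}^\infty\md$. At such a time $\|\eps\|\le CE$ is small. So, for large $t_0$, $\|\eps\|$ never reaches $\eta_0$. The decomposition holds on $[t_0,\infty)$, and $\lambda\to0$.

By \eqref{slow} and Lemma~\ref{lem:nl}(i), Lemma~\ref{lem:sup} applies with $\Theta=\lambda^{-2}$. Lemma~\ref{lem:energy} then gives $\mg\le C\ell\md+o(1)$ and
\[
\dt\mg\le-c\ell^{-1}\big(\mg-o(1)\big).
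\]
Since $\int^\infty\mathrm dt/\ell=\infty$, we get $\limsup\mg\le0$. Hence $N\to0$, and Lemma~\ref{lem:conc} applies.

\emph{Step 2: the point and the rate.} The function $\md+m+m^2\ell$ is integrable in time. We absorb the corresponding errors in \eqref{law}, and the term $\int zP_1^0$, into $\log\lambda$. This gives a function $\tilde\lambda$ with $\tilde\lambda/\lambda\to1$ and
\begin{equation}\label{law1}
\dt\log\frac1{\tilde\lambda}=\frac{3\theta}2\lambda\Big(\kappa(\xi)-(1+o(1))\,a\lambda\ell^2\Big).
\end{equation}
Consider a late time interval $I$. If $\kappa(\xi)\ge\kappa_0>0$ on $I$, then $-\dt\tilde\lambda\ge c\lambda^2$ there. If $\kappa(\xi)\le0$ on $I$, then $\dt\big(1/\log(1/\tilde\lambda)\big)\ge c\lambda^2$ there. In both cases $\int_I\lambda^2\to0$ as $\inf I\to\infty$. By \eqref{slow}, also $\int_I|\dot\xi|\le C\int_I\lambda\md^{1/2}\to0$.

If $\xi$ did not converge, it would cross some fixed arc infinitely often. That arc contains a subarc of one of these two types, a contradiction. So $\xi\to x_*$.

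If $\kappa\le0$ near $x_*$, then $\tilde\lambda$ is eventually increasing by \eqref{law1}, which contradicts $\lambda\to0$. So $x_*$ lies in the closure of $\{\kappa>0\}$. Finally, \eqref{law1} gives $\dt(1/\tilde\lambda)\to\frac{3\theta}2\kappa(x_*)$. This is the first limit in (b), and the second follows from \eqref{conc}.

\emph{Step 3: openness.} The set in question is nonempty by Theorem~\ref{thm1}. Take a solution with $\kappa(x_*)>0$ and a large $t_0$. For nearby data, $N+\lambda+m\sqrt\ell+|\xi-x_*|$ is as small as we wish at time $t_0$. Fix $\lambda_1\le\lambda_0$ small in terms of $\kappa(x_*)$. Consider the maximal interval on which
\[
N<\eta_0^2,\qquad\lambda<\lambda_1,\qquad\kappa(\xi)>\kappa(x_*)/2,\qquad\int_{t_0}^t\md<1 .
\]
There $\ell(t)\le\ell(t_0)+C\sqrt{t-t_0}$ by \eqref{slow}, so $\int(\md+m+m^2\ell)\le C$. By \eqref{law}, $\log(1/\lambda)$ differs by $O(1)$ from a function whose derivative is at least $c\lambda$. Hence
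\[
\lambda(t)\le\frac C{t-t_0+1/\lambda(t_0)} .
\]
So $\int\sigma^2$ and $\int|\dot\xi|$ are small, and \eqref{G} shows that $N+\int\md$ stays small. All four conditions are strictly improved, and the interval is unbounded. The perturbed solution therefore satisfies (b), with a limit point of positive curvature.
\end{proof}

\end{document}
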